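\documentclass[11pt]{article}
\usepackage{microtype,cite,fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[medium,compact]{titlesec}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Computing the Distance between\\ Piecewise-Linear Functions in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ and $g$ be piecewise linear over two unrelated triangulations of a domain in $\R^d$, each with $n$ simplices. For fixed integers $d\ge2$ and $p\ge1$, and $L$-bit input, we compute $\|f-g\|_p$ to within $2^{-L}$ in $n^{2d^*/(d^*+1)+\eps}L^{\O(1)}$ bit operations, where $d^*=d$ for even $p$ and $d^*=d+1$ for odd $p$. In particular, the exponent is $3/2$ for the $L_1$-distance between terrains and for the $L_2$-distance over tetrahedral meshes. For $d^*\ge3$ we show that any smaller exponent would carry over to Hopcroft's problem in $\R^{d^*}$, whose classical exponent we match. The main tool is a signed bipartite clique decomposition of the relative orientations of flats of arbitrary dimensions, with the same exponent as for points and hyperplanes.

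For $d^*=3$ we also give an exact algorithm for real input with $\O(n^{1.579})$ operations.
\end{abstract}

\section{Introduction and problem statement}

Two triangulations of size $n$ may have an overlay of size $\Theta(n^2)$. Moroz and Aronov~\cite{MA} discovered that, in the plane, one can nevertheless integrate over the overlay in near-linear time. This paper asks how far that phenomenon extends, to other norms and to higher dimensions. The question is not only about distances: transferring a finite element function from one volume mesh to another requires the same integrals, and is usually done by intersecting the meshes~\cite{FM}.

We find that the planar $L_2$-distance, along with the other even norms in the plane, is an exception. In every other case the problem is at least as hard as \emph{Hopcroft's problem}, that of detecting an incidence between $n$ points and $n$ hyperplanes, in a suitable dimension $k$. We solve it with the exponent of the classical bound $\O(n^{2k/(k+1)})$ for that problem~\cite{Cha,CZ}.

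\paragraph*{Background and previous work}
The comparison of terrains over unrelated triangulations was studied by Agarwal et al.~\cite{terrains}. The $L_2$ algorithm of~\cite{MA} writes the integral as a sum over the vertices of the overlay, groups these vertices into bipartite cliques, and sums over each clique by multi-point evaluation. The $L_1$-distance, which is the volume between the terrains, resisted much longer. Agarwal, Aronov, Devillers, Knauer, and Moroz~\cite{L1} compute it in $\O(n^{\max\{(\omega+1)/2,\,8/5\}+\eps})$ time, where $\omega$ is the exponent of matrix multiplication. These algorithms are exact and charge unit cost for arithmetic. We know of no earlier subquadratic algorithm for $d\ge3$.

There are two obstacles in higher dimensions. The rational functions to be summed have multivariate denominators. Moreover, deciding which pairs of faces create a vertex involves the relative orientation of two flats, and a flat in $\R^d$ has up to $t=\lfloor(d+1)^2/4\rfloor$ degrees of freedom. Range searching in the space of flats gives only the exponent $2t/(t+1)=2-\Theta(1/d^2)$~\cite[Appendix~A]{AAEKS}. Polynomial partitioning of the ambient space does better in several cases in dimensions three and four~\cite{AAEKS,ES}. For counting the intersecting pairs of red and blue triangles in $\R^4$, however, Ezra and Sharir~\cite{ES} obtain $\O(n^{12/7+\eps})$ and leave an improvement open.

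\paragraph*{Problem statement and results}
The dimension $d\ge2$, the integer $p\ge1$, the degrees of the input polynomials, and $\eps>0$ are constants. All implied constants, including the exponent in $L^{\O(1)}$, may depend on them. Except in Theorem~\ref{thm:exact}, the input consists of rationals with at most $L$ bits, where $L\ge2+\log_2n$. Our algorithms are randomized and always correct, and their running times are expectations. No general position is assumed.

\begin{Theorem}\label{thm:product}
Given $n$ red $d$-simplices $\sigma_i$ and $n$ blue $d$-simplices $\tau_j$ in $\R^d$, carrying polynomials $f_i$ and $g_j$, all $n$ numbers $\sum_j\int_{\sigma_i\cap\tau_j}f_ig_j$ can be computed to within $2^{-L}$ in $n^{2d/(d+1)+\eps}L^{\O(1)}$ bit operations. Within the same bound one can count the intersecting red-blue pairs exactly, for simplices of arbitrary dimensions.
\end{Theorem}

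Simplices of the same color may overlap. The theorem gives, for example, the volume of the intersection of two triangulated nonconvex polyhedra. For input of polylogarithmic bit length, it lowers the exponent $12/7$ of~\cite{ES} to $8/5$.

Put $d^*=d$ if $p$ is even and $d^*=d+1$ if $p$ is odd.

\begin{Theorem}\label{thm:distance}
Let $f$ and $g$ be piecewise linear over two triangulations of a domain $M\subset\R^d$, with $n$ simplices each. Then $\|f-g\|_p=(\int_M|f-g|^p)^{1/p}$ can be computed to within $2^{-L}$ in $n^{2d^*/(d^*+1)+\eps}L^{\O(1)}$ bit operations.
\end{Theorem}

When $d^*=2$, the method of~\cite{MA} needs only a near-linear number of arithmetic operations. In all other cases there is a converse.

\begin{Theorem}\label{thm:hard}
Let $d^*\ge3$. Hopcroft's problem in $\R^{d^*}$ reduces, in $nL^{\O(1)}$ bit operations, to $\O(1)$ instances of the problem of Theorem~\ref{thm:distance}, with continuous functions on a box, $\O(n)$ simplices, and $\O(L)$ bits.
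\end{Theorem}

Theorem~\ref{thm:distance} counts bit operations and returns a prescribed number of digits, so its model differs from that of~\cite{MA,L1}. We also improve on~\cite{L1} for exact computation. Here we use the real RAM customary in semialgebraic range searching~\cite{AAEKS}, in which real algebraic computations of constant size take constant time.

\begin{Theorem}\label{thm:exact}
If $d^*=3$, then $\|f-g\|_p^p$ can be computed exactly, for real input, in $\O(n^{2-1/\omega+\eps})$ operations.
\end{Theorem}

With $\omega<2.372$~\cite{DWZ} this exponent is below $1.579$, against $1.686$ for~\cite{L1}. The recently announced bound $\omega\le9/4$~\cite{OAI} would give $14/9$ against $13/8$.

We keep the plan of~\cite{MA}: a vertex formula, then cliques, then fast summation. The main new ingredient is the clique decomposition, Theorem~\ref{thm:cliques}. A polynomial partition of degree $D$ of $\R^d$ has about $D^d$ cells. It reduces a family of $k$-flats by a factor $D^{d-k}$, and a family of $(d-k-1)$-flats by a factor $D^{k+1}$. Duality exchanges the two dimensions, so a primal step followed by a dual step should leave $D^{2d}$ subproblems of size $n/D^{d+1}$. But two flats may share many cells, and a sum must count each pair once. Assigning each pair to a single cell introduces curved boundaries, to which the duality argument no longer applies. We therefore use the curved construction only on a small auxiliary matrix, which records the pairs that are still undecided. Its cliques become new subproblems about flats alone.

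Section~\ref{sec:vertex} expresses the integrals through determinants, and section~\ref{sec:measure} approximates determinants using signs only. Section~\ref{sec:cliques} constructs the clique decomposition. In section~\ref{sec:sum} we sum over the cliques and complete the algorithms. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{How to integrate over a pair of simplices}\label{sec:vertex}

Call a rational number \emph{short} if it has $\O(L)$ bits. A nonzero polynomial of bounded degree in $\O(1)$ variables with short coefficients does not vanish at $(\delta,\delta^c,\delta^{c^2},\ldots)$, if $c$ exceeds the degree and $\delta=2^{-c'L}$ for a large constant $c'$. Thus we can choose $\O(1)$ short numbers, smaller than any prescribed $2^{-\O(L)}$, that avoid any number of such degeneracies without inspecting them. We call such a choice \emph{generic}. The entrywise product of matrices is denoted by~$\circ$.

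\begin{Definition}
A \emph{determinant matrix} of order $r$ is a matrix without zero entries of the form $\Delta_{ij}=\det(X_i\,|\,Y_j)$, where the $X_i$ are $r\times q$ matrices and the $Y_j$ are $r\times q'$ matrices with short entries, and $q+q'=r$. The matrix $\sign\Delta$ is an \emph{orientation matrix}. A \emph{test matrix} is obtained by applying a function with values in $\{0,\pm1\}$, entry by entry, to $\O(1)$ orientation matrices of order $r$.
\end{Definition}

The order is always a constant, and it can be raised by bordering with an identity block. All three classes are closed under taking submatrices, repeating rows, and transposition.

Let $\Pi=\{x\in\R^d:\ip{a_h}{x}\le b_h\text{ for all }h\}$ be bounded, and let $c\in\R^d$. For a set $T$ of $d$ indices put $D_T=\det(a_h)_{h\in T}$, and let $D_{T,h}$ be this determinant with $a_h$ replaced by $c$. If $D_T\ne0$, let $v_T$ be the common point of the $d$ hyperplanes. Put $\chi_T=1$ if $D_T\neq0$ and $v_T\in\Pi$, and $\chi_T=0$ otherwise.

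\begin{Lemma}[Brion~\cite{Bri}, Lawrence~\cite{Law}]\label{lem:vertex}
Suppose that no point of $\Pi$ lies on more than $d$ of the hyperplanes, and that $D_{T,h}\ne0$ whenever $\chi_T=1$. Then
\begin{equation}\label{eq:vertex}
\int_\Pi\ip cx^k\,dx=\frac{k!}{(k+d)!}\sum_{T:\,\chi_T=1}\sign(D_T)\,
\frac{\bigl(D_T\ip c{v_T}\bigr)^{k+d}}{D_T^{k+1}\prod_{h\in T}D_{T,h}}.
\end{equation}
\end{Lemma}

This is the part of degree $k$ in $c$ of Brion's identity, which expresses $\int_\Pi e^{\ip cx}dx$ as the sum of the terms $e^{\ip c{v_T}}/\bigl(|D_T|\prod_{h}(D_{T,h}/D_T)\bigr)$.

\begin{Corollary}\label{cor:terms}
After perturbing the input of Theorem~\ref{thm:product} so that each integral changes by at most $2^{-3L}$, we can attach to each simplex a vector of $\O(1)$ short integers so that the matrix $\bigl(\int_{\sigma_i\cap\tau_j}f_ig_j\bigr)$ is a sum of $\O(1)$ matrices with entries
\begin{equation}\label{eq:term}
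\chi_{ij}\,P_{ij}\big/\bigl(\Delta^{(1)}_{ij}\cdots\Delta^{(s)}_{ij}\bigr).
\end{equation}
Here $s=\O(1)$, the $\Delta^{(h)}$ are determinant matrices and $\chi$ is a test matrix, all of order $d+1$, and $P_{ij}$ is a fixed polynomial of bounded degree with short coefficients in the vectors of $\sigma_i$ and $\tau_j$.
\end{Corollary}

\begin{proof}
Choose $\O(1)$ generic vectors $c$ whose powers $\ip cx^k$ span all polynomials of the relevant degree. Then $f_ig_j$ is a combination of these powers, with coefficients bilinear in $f_i$ and $g_j$. Describe each simplex by the matrix of its $d+1$ inequalities. Add one small generic matrix to all the red matrices and another to all the blue ones. Round the coefficients of the polynomials to a common denominator $2^{\O(L)}$, and clear denominators in each inequality. The integrals change by as little as required.

For every $\Pi=\sigma_i\cap\tau_j$, all $D_T$, all $D_{T,h}$, and all determinants of $d+1$ of the vectors $(a_h,b_h)$ are now nonzero. Each column of these determinants depends on at most one of the two simplices. By Cramer's rule, their signs determine $\chi_T$, and the numerators in~\eqref{eq:vertex} are polynomials.
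\end{proof}

\section{How to measure a determinant using signs}\label{sec:measure}

\begin{Lemma}\label{lem:measure}
Let $\Delta$ be a determinant matrix and $0<\theta<1$ a constant. The all-ones matrix is a sum of $L^{\O(1)}$ zero-one test matrices $W$, each with a short number $w$, such that $|\Delta_{ij}/w-1|\le\theta$ whenever $W_{ij}=1$. Each orientation matrix used has the same order as $\Delta$, and is the sign of a fixed polynomial of bounded degree in $(X_i,Y_j)$.
\end{Lemma}

\begin{proof}
Fix a generic $r\times r$ matrix $G$ with columns $g_h$. Let $z_1,\ldots,z_r$ be the columns of $(X_i\,|\,Y_j)$, and put $E_h=\det(z_1,\ldots,z_h,g_{h+1},\ldots,g_r)$. Since the $z_h$ are independent and $G$ is generic, $E_h\ne0$. We have $\Delta_{ij}=\det G\cdot\prod_{h=1}^r\rho_h$, where each $\rho_h=E_h/E_{h-1}$ has numerator and denominator at most $2^{cL}$ in absolute value, for a constant $c$. Furthermore,
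\[
E_h-\tau E_{h-1}=\det(z_1,\ldots,z_{h-1},z_h-\tau g_h,g_{h+1},\ldots,g_r),
\]
so two orientation matrices decide whether $\rho_h>\tau$, provided that equality never occurs.

Choose $\O(L)$ short thresholds $\tau$ that cut the two ranges $\pm[2^{-cL},2^{cL}]$ into intervals of ratio at most $1+\theta/(2r)$. Give them reduced denominators larger than $2^{cL}$, which excludes equality. For each choice of $r$ intervals, let $W$ test whether every $\rho_h$ lies in its interval, and let $w$ be $\det G$ times the product of one endpoint of each interval.
\end{proof}

\section{Signed bipartite clique decomposition}\label{sec:cliques}

A \emph{clique} of an $m\times n$ matrix $S$ is a nonempty set $Q=I\times J$ of positions. A \emph{decomposition} of $S$ is an identity $S=\sum_Qc_Q1_Q$, in which cliques may overlap and repeat. Our coefficients will all have the form $\pm2^{-h}$ with $0\le h\le L^{\O(1)}$. For every matrix $S'$ of the same size,
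\begin{equation}\label{eq:nest}
S\circ S'=\sum_Qc_Q\,S'|_Q,
\end{equation}
where $S'|_Q$ is the submatrix on $Q$, extended by zeros.

Fix $\gamma$ with $1-1/r<\gamma<1$, and put
\[
\kappa=2\gamma-1,\qquad\varphi(m,n)=mn^\kappa+m^\kappa n .
\]
Note that $\varphi(m,n)\ge m+n$ and $\varphi(n,n)=2n^{2\gamma}$. We assume $r\ge3$ and $L\ge\log_2(m+n)$.

\begin{Theorem}\label{thm:cliques}
Every $m\times n$ test matrix of order $r$ has a decomposition with
\[
\sum_{Q=I\times J}\varphi(|I|,|J|)\le\varphi(m,n)\,L^{\O(1)},
\]
and one can be computed in $\varphi(m,n)L^{\O(1)}$ bit operations.
\end{Theorem}

The proof occupies the rest of this section.

\subsection{An unbalanced decomposition}

A clique $I\times J$ has \emph{sides} $a=|I|/m$ and $b=|J|/n$, and \emph{area} $ab$. The \emph{$(\alpha,\beta)$-cost} of a family of cliques is $\sum a^\alpha b^\beta$. Costs multiply when the submatrices in~\eqref{eq:nest} are decomposed in turn. Call $(\alpha,\beta)$ \emph{admissible} if
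\[
0<\beta\le\alpha\le1\quad\text{and}\quad\alpha+\beta>2-2/r .
\]
The pairs $(\gamma,\gamma)$ and $(1,\kappa)$ are admissible. The pair $(\kappa,1)$ is not, which is why the next lemma falls short of Theorem~\ref{thm:cliques}.

\begin{Lemma}\label{lem:unbalanced}
Fix finitely many admissible pairs. Every test matrix has a decomposition whose cost for each of these pairs is bounded by a constant independent of $m$, $n$, and $L$. It can be computed in time polynomial in $m$, $n$, and $L$.
\end{Lemma}

We need some tools. A semialgebraic set is \emph{simple} if it is described by $\O(1)$ polynomials of bounded degree with short coefficients. Quantifier elimination, cylindrical decomposition, and triangulation preserve simplicity and take polynomial time. A set described by $h$ such polynomials splits into $h^{\O(1)}$ simple cells. Disjoint compact simple sets are at distance at least $2^{-\O(L)}$. See~\cite{BPR} for these facts.

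The \emph{cells} of a polynomial $P$ on $\R^e$ are the connected components of the complement of its zero set $Z(P)$. If $P$ has degree $\O(D)$, it has $\O(D^e)$ cells. Guth~\cite{Guth} proved that for any multiset of $m$ simple sets of dimension at most $k$ in $\R^e$, and any $D$, there is a nonzero polynomial of degree at most $D$ each of whose cells meets $\O(m/D^{e-k})$ of the sets. The implied constants do not depend on $D$. For constant $D$, such a polynomial and the sets meeting each cell can be found with an expected $\O(m)$ algebraic operations of constant size~\cite{AAEZ}. That algorithm applies quantifier elimination to a sample of constant size. Hence the coefficients are algebraic numbers of bounded degree with short minimal polynomials, and the cells are simple.

A \emph{$k$-chain} is a finite integer combination of oriented bounded semialgebraic $k$-cells, up to subdivision~\cite{HLTV}. It is simple if it has $\O(1)$ simple cells and bounded multiplicities. Its support is the closure of the cells of nonzero multiplicity. Chains can be restricted to semialgebraic sets, and boundaries and projections of simple chains are simple. Two chains $A,B$ of complementary dimensions form a \emph{proper pair} if the support of each misses that of the boundary of the other. Their intersection number $A\cdot B$ is then defined, and it is unchanged by small translations.

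Finally, write the points of $\R^e$ as $(y,z)$, with $z\in\R$ vertical, and suppose that $P$ is monic in $z$. Let $\zeta_1(y)\le\zeta_2(y)\le\cdots$ be the real parts of the complex roots of $P(y,\cdot)$, with multiplicity. These are continuous semialgebraic functions. The \emph{level} of $(y,z)$ is $\sum_h\sign(z-\zeta_h(y))$; Aronov and Sharir~\cite{AS} use a similar notion to eliminate depth cycles. A \emph{part} of $P$ is the set of points of one given level in one cell, or in $Z(P)$.

\begin{Lemma}\label{lem:level}
Let $V,V'$ be parts that do not lie in the same cell. If $(y,z)$ is in the closure of $V$, $(y,z')$ is in the closure of $V'$, and $z>z'$, then the level of $V$ exceeds that of $V'$.
\end{Lemma}

\begin{proof}
Take $w\in V$ and $w'\in V'$ very close to the two points. For each $h$, either $\zeta_h(y)<z$ and the $h$th term in the level of $w$ is $+1$, or $\zeta_h(y)>z'$ and the $h$th term for $w'$ is $-1$. So each term for $w$ is at least the corresponding term for $w'$.

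If the levels were equal, corresponding terms would be equal and nonzero. Then $w$ and $w'$ would lie strictly between the same two consecutive graphs $\zeta_h,\zeta_{h+1}$, allowing $\pm\infty$, with $\zeta_h(y)\le z'<z\le\zeta_{h+1}(y)$. Over a small ball around $y$, the region between these graphs is connected and misses $Z(P)$. Thus $w$ and $w'$ would be in the same cell.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unbalanced}]
A test matrix is a signed sum of $\O(1)$ products of matrices $(1\pm S)/2$, with $S$ an orientation matrix. By~\eqref{eq:nest} it suffices to treat one orientation matrix $S$.

Replacing $X_i$ and $Y_j$ by suitably oriented bases of the orthogonal complements of their column spans preserves $S$ and exchanges $q$ with $q'$. So assume $q\le q'$. Every admissible pair then satisfies
\begin{equation}\label{eq:adm}
(1-\alpha)q'+(1-\beta)q\le(2-\alpha-\beta)\,r/2<1 .
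\end{equation}
The case $q=0$ is trivial. Otherwise the two column spans cut the unit sphere of $\R^r$ in disjoint oriented spheres of dimensions $q-1$ and $q'-1$. Their linking number is $S_{ij}$, up to a global sign. Project stereographically to $\R^{r-1}$ from a generic point. Let $A_i$ be the flat $q$-ball bounded by the first sphere, and let $B_j$ be the second sphere. Then $S_{ij}=\pm A_i\cdot B_j$, and the lemma follows from the next claim.

\medskip\noindent\emph{Claim.} Let $A_i$ and $B_j$ be simple chains of dimensions $s$ and $s'$ in $\R^e$, where $e=s+s'$, and let all pairs $A_i,B_j$ be proper. Suppose that $s'<q'$, and that either $s<q$, or $s=q$ and all $\partial B_j$ vanish. Then the matrix $(A_i\cdot B_j)$ has a decomposition of bounded cost.

\medskip
We use induction on $e$. For $e=0$ the entries are products of two bounded integers, one for the row and one for the column, and $\O(1)$ cliques suffice.

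Let $e>0$, and let $\pi$ be the vertical projection to $\R^{e-1}$. For chains $E,F$ whose dimensions add up to $e-1$ and whose projections cross transversally, let $\lambda(E,F)$ be the signed number of crossings at which $E$ is above $F$. For a small generic vector $t$,
\begin{equation}\label{eq:link}
A_i\cdot B_j=\pm\lambda(\partial A_i,B_j+t)\pm\lambda(A_i,\partial B_j+t),
\end{equation}
with signs depending only on the dimensions. Indeed, raise $B_j+t$ until it is disjoint from $A_i$. The intersection number changes exactly when one chain passes through the boundary of the other, and these are the events counted on the right. The vertical direction and $t$ will be chosen below, once for both terms and for all $i,j$.

Each term of~\eqref{eq:link} that is not identically zero has the form $\lambda(E_i,F_j+t)$. Here every $E_i$ has support disjoint from that of every $F_j$, and their dimensions $k,l$ satisfy $k<q$, $l<q'$, and $k+l=e-1$.

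For such a term we build a tree. A node $v$ has a clique $I_v\times J_v$ and a region $\Omega_v$; the root has all indices and the region $\R^e$. Let $P_v$ be the product of two partitioning polynomials of degree at most $D$, one for the supports of the $E_i$ with $i\in I_v$ and one for those of the $F_j$ with $j\in J_v$. Each cell of $P_v$ met by both families gives a child. The child inherits the indices of the supports meeting the cell, and its region is the intersection of the cell with $\Omega_v$. Thus a node holds the indices of all supports that meet its region.

There are $\O(D^e)$ children, each with $\O(|I_v|/D^{l+1})$ rows and $\O(|J_v|/D^{k+1})$ columns. We always partition the entire supports, so these constants depend neither on $D$ nor on $v$. The cost of the children, relative to that of $v$, is
\[
\O\bigl(D^{\,e-\alpha(l+1)-\beta(k+1)}\bigr)=\O\bigl(D^{(1-\alpha)(l+1)+(1-\beta)(k+1)-1}\bigr).
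\]
By~\eqref{eq:adm} this is at most $1/2$ for a large constant $D$. So the cliques at depth $h$ have total cost at most $2^{-h}$. Every clique costs at least $1/(mn)$, so the tree has polynomial size.

Now choose a generic vertical direction, which makes all $P_v$ monic after scaling. By bilinearity,
\[
\lambda(E_i,F_j+t)=\sum_{v:\,(i,j)\in I_v\times J_v}\ \sum_{V,V'}\lambda\bigl(E_i|_{\Omega_v\cap V},\,F_j|_{\Omega_v\cap V'}+t\bigr),
\]
where $V,V'$ range over the pairs of parts of $P_v$ that are not in the same cell. The pairs in the same cell are accounted for by the children.

Let $E',F'$ be the two restricted chains in one summand. Their supports are disjoint. By Lemma~\ref{lem:level}, on every vertical line meeting both, $E'$ is strictly above $F'$ if the level of $V$ exceeds that of $V'$, and strictly below otherwise. By compactness this persists under a sufficiently small translation, of size $2^{-\O(L)}$. So the summand equals $\pi E'\cdot\pi(F'+t)$ in the first case and $0$ in the second. Which case occurs does not depend on $i$ and $j$.

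At depth $h$, split each $E'$ and $F'$ into $(h+2)^{\O(1)}$ simple chains, and number the pieces, padding with zero chains. Then choose $t$ small and generic. By counting dimensions, all pairs of projected pieces are proper. For fixed $v,V,V'$ and fixed piece numbers, we obtain an instance of the claim in $\R^{e-1}$, with dimensions $k,l$, on the clique $I_v\times J_v$. By induction the total cost is $\sum_h2^{-h}(h+2)^{\O(1)}=\O(1)$. Degrees and bit lengths grow only when $e$ decreases, and not with the depth in a tree, so the construction takes polynomial time.
\end{proof}

\subsection{Sparse matrices have small cost}

The \emph{density} of a zero-one matrix is the fraction of its entries equal to one.

\begin{Lemma}\label{lem:sparse}
Fix finitely many admissible pairs. There is a constant $\nu>0$ such that every zero-one test matrix $U$ of density at most $\eta$ has a decomposition of cost $\O(\eta^\nu)$ for each pair. It can be computed in time polynomial in $m$, $n$, and $L$.
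\end{Lemma}

\begin{proof}
Let $\mathcal E_0$ be the given set of pairs. Obtain $\mathcal E_1$ and $\mathcal E_2$ by subtracting $(\nu,\nu)$ and $(2\nu,2\nu)$, with $\nu$ so small that all pairs remain admissible.

We first show that, for some constant $\eta_0>0$, density at most $\eta_0$ implies $\mathcal E_1$-cost at most $1/2$. Take a decomposition of $\mathcal E_2$-cost at most $C$ from Lemma~\ref{lem:unbalanced}. Write $U=T+R$, where $T$ collects the cliques of area at least $\xi$. There are at most $C/\xi$ of these, and the remaining cliques have $\mathcal E_1$-cost at most $C\xi^\nu$. Membership in the cliques of $T$ divides the rows into at most $K=2^{C/\xi}$ classes, and likewise the columns.

Choose a uniformly random representative in each class, independently. Let a prime denote the operation of replacing every row and column by its representative. Since $T'=T$,
\begin{equation}\label{eq:resample}
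U=U'-R'+R .
\end{equation}
A clique of $R$ with sides $a,b$ turns into a clique of $R'$ whose sides are independent, with expectations $a,b$. As $\alpha,\beta\le1$, Jensen's inequality bounds the expected cost of $R'$ by $C\xi^\nu$.

The matrix $U'$ is constant on each product of two classes. If this product has sides $a,b$ and $U$ has density $\rho$ on it, its expected contribution to the cost of $U'$ is
\[
\rho\,a^\alpha b^\beta\le(\rho ab)^\beta\le\eta_0^\beta .
\]
So~\eqref{eq:resample} has expected cost at most $2C\xi^\nu+K^2\eta_0^\beta$. Choose first $\xi$ and then $\eta_0$ small. By Markov's inequality, an expected $\O(1)$ trials give cost at most $1/2$ for all pairs in $\mathcal E_1$.

Since $U=U\circ U$, equation~\eqref{eq:nest} turns this decomposition into $U=\sum c_QU|_Q$. If $Q$ has area greater than $\eta/\eta_0$, the submatrix on $Q$ again has density at most $\eta_0$, and we repeat the step there. The cost halves in each round, so there are $\O(mn)$ steps in all. We end with submatrices of area at most $\eta/\eta_0$ and total $\mathcal E_1$-cost at most $1$. Decompose each of them by Lemma~\ref{lem:unbalanced}. The $\mathcal E_1$-cost is now $\O(1)$ and all areas are $\O(\eta)$, so the $\mathcal E_0$-cost is $\O(\eta^\nu)$.
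\end{proof}

\subsection{Recording the undecided pairs}

A cutting decides most entries of an orientation matrix. The point of the next lemma is that the undecided entries can be described by test matrices.

\begin{Lemma}\label{lem:mask}
Let $S$ be an orientation matrix and $0<\eta<1$. In $(m+n)(L/\eta)^{\O(1)}$ bit operations we can divide the rows and the columns into $(L/\eta)^{\O(1)}$ classes, and find a zero-one matrix $U$, such that
\begin{enumerate}[(i)]\itemsep0pt
\item $U$ has density at most $\eta$;
\item if $U_{ij}=0$, then $S_{i'j}=S_{ij}$ for all $i'$ in the class of $i$;
\item $U$ is a sum of zero-one test matrices, each constant on every product of two classes, and their number is $L^{\O(1)}$, independently of $\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S=\sign\Delta$. Laplace expansion gives $\Delta_{ij}=\ip{x_i}{y_j}$, with short vectors in $\R^t$ and $t=\binom rq$. Enclose the $x_i$ in a simplex. Cut it into $(2/\eta)^{\O(1)}$ simplices with short vertices, the interior of each being crossed by at most $\eta n$ of the hyperplanes $y_j^\perp$. For this it suffices to triangulate the arrangement of a random sample and check the result~\cite{Cla}.

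Assign each $x_i$ to a simplex containing it. Its barycentric coordinates are zero or lie in $[2^{-\O(L)},1]$. Put $\theta=1/(100t)$, and cut this range into $\O(L)$ intervals of ratio at most $1+\theta$. Two rows are in the same class if they have the same simplex, and each barycentric coordinate is zero for both or lies in the same interval for both. If $y_j^\perp$ does not cross the simplex, then $\ip{\cdot}{y_j}$ has weakly the same sign at all its vertices. In that case
\begin{equation}\label{eq:flat}
(1+\theta)^{-1}\le\Delta_{i'j}/\Delta_{ij}\le1+\theta\quad\text{for all $i,i'$ in the class.}
\end{equation}

In each class choose rows $i_0,\ldots,i_t$, with repetition if necessary, such that every $x_i$ of the class is an affine combination of $x_{i_0},\ldots,x_{i_t}$ with coefficients in $[-2,2]$. This is a barycentric spanner~\cite{AK}. To find one, start from an affine basis, and swap in any point that has a coefficient outside $[-2,2]$. Each swap at least doubles the volume of the basis, so there are $\O(L)$ swaps.

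Let $w_h$ be the approximation of $\Delta_{i_hj}$ given by Lemma~\ref{lem:measure}. For $i$ in the class, put $U_{ij}=0$ if $|w_h/w_0-1|\le4\theta$ for all $h$, and $U_{ij}=1$ otherwise. Condition~\eqref{eq:flat} implies $U_{ij}=0$, which proves~(i). If $U_{ij}=0$, then $|\Delta_{i_hj}/\Delta_{i_0j}-1|\le7\theta$ for all $h$. Hence $\Delta_{i'j}/\Delta_{i_0j}\ge1-14t\theta>0$ throughout the class, which proves~(ii).

Each of the $L^{\O(1)}$ choices of $t+1$ matrices $W$ from Lemma~\ref{lem:measure}, the $h$th one evaluated at row $i_h$, gives a test matrix, namely their product. The matrix $U$ is the sum of those products whose numbers $w_h$ violate the condition. Put two columns in the same class if they agree in all the orientation matrices involved. The class of $j$ is determined by the signs of $(L/\eta)^{\O(1)}$ polynomials of bounded degree in the $\O(1)$ entries of $Y_j$. So there are $(L/\eta)^{\O(1)}$ classes~\cite{BPR}, and (iii) holds.
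\end{proof}

\subsection{Restoring the balance}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
By~\eqref{eq:nest} it again suffices to treat one orientation matrix $S$, since each further factor loses only $L^{\O(1)}$. We recurse on submatrices of $S$, so bit lengths do not grow. We use two parameters, $\eta=L^{-c}$ and $N=L^{c'}$. The constant $c$ is fixed below. Then $c'$ is chosen so that Lemma~\ref{lem:mask} produces at most $\eta N$ classes on each side.

Consider an $m\times n$ subproblem, still called $S$. \emph{Transpose it if necessary so that $m\ge n$.} If $n\le N$, output at most two cliques per column. Otherwise apply Lemma~\ref{lem:mask}, and write
\[
S=S\circ(1-U)+S\circ U .
\]
By (ii) and (iii), the first term needs at most two cliques per row class. We output them.

For the second term, cut each row class into blocks of $\lceil m/N\rceil$ rows and at most one smaller block. Do the same for the columns, with blocks of $\lceil n/N\rceil$. Each side has between $N/2$ and $2N$ blocks, at most $\eta N$ of them incomplete. Keep one row and one column from each block, and call the resulting submatrix $\bar U$. By~(i) it has at most $\eta N^2$ ones coming from two complete blocks, and it has at most $4\eta N^2$ other entries. Its density is therefore at most $20\eta$.

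Apply Lemma~\ref{lem:sparse} to each of the summands of $\bar U$ given by~(iii), for the pairs $(\gamma,\gamma)$ and $(1,\kappa)$. This takes $L^{\O(1)}$ time, and the total cost is $L^{\O(1)}\eta^\nu$, where the first factor does not depend on $\eta$. For a large enough $c$, the sides $a,b$ of the cliques therefore satisfy
\begin{equation}\label{eq:tiny}
\sum(ab)^\gamma\le\frac1{64},\qquad\sum ab^\kappa\le\frac1{64},\qquad a\ge\frac1{2N}.
\end{equation}
The last inequality holds simply because $\bar U$ has at most $2N$ rows. Replace each row and column of $\bar U$ by its block. This gives a decomposition $U=\sum c_Q1_Q$, in which a clique with sides $a,b$ has become one with at most $4am$ rows and $4bn$ columns. Since $S\circ U=\sum c_QS|_Q$, we recurse on these submatrices.

For the analysis, put
\[
\Phi(m,n)=2N(mn)^\gamma+mn^\kappa+m^\kappa n .
\]
This function is symmetric, increasing, and homogeneous of degree $2\gamma<2$. Since $bn/(am)\le2N$,
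\[
(am)^\kappa\,bn=(am\cdot bn)^\gamma\Bigl(\frac{bn}{am}\Bigr)^{1-\gamma}\le2N(am\cdot bn)^\gamma .
\]
Thus, in a child, the third term of $\Phi$ is dominated by the first. By~\eqref{eq:tiny},
\[
\sum\Phi(4am,4bn)\le16\Bigl(4N(mn)^\gamma\sum(ab)^\gamma+mn^\kappa\sum ab^\kappa\Bigr)\le\tfrac12\Phi(m,n).
\]
So the recursion has depth $\O(L)$, and the sum of $\Phi$ over all subproblems is at most twice its value at the root. That value is at most $(N+1)\varphi(m,n)$. A subproblem takes time $L^{\O(1)}$ times its own $\Phi$. It outputs at most $2N$ cliques, and $\varphi$ of each is at most that $\Phi$. Both bounds follow.
\end{proof}

\section{Summing over the cliques}\label{sec:sum}

\subsection{Reduction to sums of polynomials}

As in the fast multipole method~\cite{GR}, we expand each denominator where it is nearly constant.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $r=d+1$ and $2\gamma=2d/(d+1)+\eps$, with $\eps$ small. A decomposition lets us multiply a test matrix by a vector: for each clique $I\times J$, sum the coordinates in $J$, and add the appropriate multiple to the outputs in $I$. By Theorem~\ref{thm:cliques}, for an integer vector with entries of $L^{\O(1)}$ bits, the exact product costs $n^{2\gamma}L^{\O(1)}$ bit operations.

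Consider a term~\eqref{eq:term}. Apply Lemma~\ref{lem:measure} with $\theta=1/2$ to each denominator. This splits $\chi$ into $L^{\O(1)}$ test matrices $\chi\circ W_1\circ\cdots\circ W_s$ with disjoint supports. On the support of one of them, each denominator $\Delta$ has a known approximation $w$, and
\[
\frac1w\sum_{h<H}\Bigl(1-\frac{\Delta_{ij}}w\Bigr)^h
\]
equals $1/\Delta_{ij}$ up to relative error $2^{-H}$. The entries~\eqref{eq:term} are at most $2^{\O(L)}$ in absolute value, so a suitable $H=\O(L)$ makes the total error in every row sum less than $2^{-L}$.

After this substitution the fraction is a polynomial of degree $\O(L)$ in $\O(1)$ variables. It has $L^{\O(1)}$ monomials, each a constant times $u_iv_j$ with integers $u_i,v_j$ of $L^{\O(1)}$ bits. We multiply the test matrix by each vector $(v_j)$ and combine the results. These products are exact, so pairs that lie in some cliques but outside the support cancel exactly.

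For counting, note that disjoint input simplices are at distance at least $2^{-\O(L)}$. Enclose each simplex in the interior of a sufficiently close $d$-simplex, and perturb as in Corollary~\ref{cor:terms}. The intersecting pairs do not change. A pair intersects exactly when some $\chi_T$ equals $1$. This is a test matrix, and we multiply it by the all-ones vector.
\end{proof}

\subsection{Exact evaluation in three dimensions}

In this subsection the input is real. The first lemma rests on the amortized evaluation of van der Hoeven and Lecerf~\cite{HL,HL2}, who divide by vanishing polynomials under varying weights. We prove the version that we need.

\begin{Lemma}\label{lem:multipoint}
Given $n$ bivariate rational functions of bounded degree, and $n$ points at which no denominator vanishes, the sum of the functions can be evaluated at all the points in $\O(n^{2-1/\omega+\eps})$ operations.
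\end{Lemma}

\begin{proof}
Let $K$ be a large constant. Let $K,s,X,Y$ be powers of two with $XY=K^2s$. We first show that, after preprocessing $s$ points in $\O(s^{(\omega+1)/2+\eps})$ operations, any $F$ with $\deg_xF<X$ and $\deg_yF<Y$ can be evaluated at them in $\O(s^{1+\eps})$ operations. If $\min(X,Y,s)\le K$, univariate multi-point evaluation suffices~\cite[ch.~10]{GG}.

Otherwise, by counting coefficients, some $R\ne0$ with $\deg_xR\le X/K$ and $\deg_yR\le Y/K$ vanishes at the points. If, say, $Y\le X$, finding $R$ means finding $\mu=\O(\sqrt s)$ polynomials $R_h(x)$ of minimal maximum degree, not all zero, with $\sum_hR_h(x_i)y_i^h=0$ at each point. This takes $\mu^{\omega-1}s^{1+o(1)}$ operations~\cite{JNSV}.

Give $x^iy^j$ the weight $(2Y+1)i+2Xj$. All monomials of $F$ and $R$ have weight below $4XY$. Monomials of weight below $4XY$ have $i<2X$ and $j<2Y$, and their weights are distinct, since $2Y+1$ and $2X$ are coprime. Divide $F$ by $R$, going through these monomials by decreasing weight and cancelling each one that is divisible by the heaviest monomial of $R$. Under the substitution $x=t^{2Y+1}$, $y=t^{2X}$, this is an on-line convolution of length $4XY$, which takes $\O(s\log^2s)$ operations~\cite{FS}.

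The remainder agrees with $F$ at the points. It is the sum of two polynomials, with degree bounds $(X/K,2Y)$ and $(2X,Y/K)$. Split the points into $K/2$ equal groups, and evaluate both polynomials on each group recursively. These are $K$ subproblems of the same form and of size $2s/K$. The polynomials $R$ do not depend on $F$. For large $K$ the two claimed bounds follow.

Now take $s\approx n^{2/\omega}$. Split the points into groups of $s$, and the functions into groups of about $\sqrt s$. Add up each group of functions by divide and conquer, in $s^{1+o(1)}$ operations, obtaining a numerator and a denominator of degree $\O(\sqrt s)$. Evaluate each of these on each group of points. Up to a factor $n^{\eps}$, the total is $ns^{(\omega-1)/2}+n^2/\sqrt s=\O(n^{2-1/\omega})$.
\end{proof}

\begin{Lemma}\label{lem:exact}
For $d=3$ and real input, $\sum_{i,j}\int_{\sigma_i\cap\tau_j}f_ig_j$ can be computed exactly in $\O(n^{2-1/\omega+\eps})$ operations.
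\end{Lemma}

\begin{proof}
Take $2\gamma=2-1/\omega+\eps>3/2$. We first check that for $r=4$ Theorem~\ref{thm:cliques} holds for real input, without the factors $L^{\O(1)}$.

If $q=q'=2$, then~\eqref{eq:adm} holds for both $(1,\kappa)$ and $(\kappa,1)$. So the proof of Lemma~\ref{lem:unbalanced} already gives $\sum\varphi(|I|,|J|)=\O(\varphi(m,n))$. Its $\O(1)$ levels of generic choices are made with symbolic infinitesimals. A node at depth $h$ takes $(|I_v|+|J_v|)(h+2)^{\O(1)}$ operations, so the time is also $\O(\varphi(m,n))$.

If $q$ or $q'$ is $1$, we are comparing points with planes in $\R^3$. A $(1/t)$-cutting~\cite{Cha} followed by dual cuttings leaves $\O(t^6)$ subproblems of size $m/t^4\times n/t^4$, and a constant number of cliques of constant sign. We recurse until one side has constant size. Since $8\gamma>6$, a large constant $t$ gives the same bounds. This classical construction produces disjoint cliques and allows zero entries.

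Now increase the right-hand sides of the eight inequalities of $\sigma_i\cap\tau_j$ by infinitesimals $\delta,\delta^2,\ldots,\delta^8$. Choose the vectors $c$ at random from a grid of polynomial size. With high probability their powers span the required polynomials, and $D_T\ne0$ implies $D_{T,h}\ne0$ for all pairs. We restart if a division by zero occurs. Lemma~\ref{lem:vertex} applies. By continuity we may put $\delta=0$ in the fractions of~\eqref{eq:vertex}, while keeping the perturbed $\chi_T$.

Fix $T$. Partition the pairs with $D_T\ne0$ into cliques by the classical construction. Within these cliques, the perturbed determinants of order four that define $\chi_T$ are nonzero, so we can decompose $\chi_T\sign D_T$. It remains to sum the fraction in~\eqref{eq:vertex}, with its bilinear coefficient, over each resulting clique $I\times J$.

Since $|T|=3$, one color, say red, contributes at most one facet to $T$. The denominator depends on the red simplex only through the normal $a$ of this facet. Scale so that $\|a\|_\infty=1$, and split the rows into six classes, in each of which $a$ has two free coordinates. Expanding the numerator in the red data gives $\O(1)$ sums $\sum_{i\in I}u_i\sum_{j\in J}\rho_j(a_i)$, with bivariate rational functions $\rho_j$. Cut the longer side of the clique into groups as large as the shorter side, and apply Lemma~\ref{lem:multipoint}. This takes $\O(\varphi(|I|,|J|))$ operations, and $\O(n^{2\gamma})$ over all cliques.
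\end{proof}

\subsection{Putting it together}

If $p$ is even, expand $(f-g)^p$. It is a combination of $p+1$ products of a red and a blue polynomial.

If $p$ is odd, choose $H$ larger than $|f|$ and $|g|$. For simplices $\sigma$ of $f$ and $\tau$ of $g$, define prisms in $\R^{d+1}$ by
\[
\sigma^-=\{(x,z):x\in\sigma,\ -H\le z\le f(x)\},\qquad
\tau^+=\{(x,z):x\in\tau,\ g(x)\le z\le H\}.
\]
Then
\[
\int_{\sigma\cap\tau}\max(f-g,0)^p\,dx=\int_{\sigma^-\cap\tau^+}p\,(z-g(x))^{p-1}\,dz\,dx .
\]
Cut each prism into $\O(1)$ simplices, and treat $\max(g-f,0)^p$ in the same way.

In both cases $\|f-g\|_p^p$ is a combination of $\O(1)$ sums of the kind in Theorem~\ref{thm:product}, in dimension $d^*$. Computing it to within $2^{-p(L+1)}$ and taking a $p$th root proves Theorem~\ref{thm:distance}. Using Lemma~\ref{lem:exact} instead proves Theorem~\ref{thm:exact}.

\section{How to detect an incidence}\label{sec:hard}

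We prove Theorem~\ref{thm:hard}. After a generic shear, no hyperplane is vertical. Write the points as $(x_j,c_j,e_j)\in\R^{d^*-2}\times\R\times\R$, and the hyperplanes as $e=\ip{a_i}x-y_ic+b_i$. Put
\[
F_i(x)=\ip{a_i}x+b_i,\qquad G_j(y)=c_jy+e_j,\qquad h_{ij}=F_i(x_j)-G_j(y_i).
\]
An incidence is a pair with $h_{ij}=0$. Multiply all $F_i$ and $G_j$ by a large $2^{\O(L)}$. Keeping these functions fixed, move the $y_i$ slightly to make them distinct, and do the same with the first coordinates of the $x_j$. We can arrange that $|h_{ij}|\le1/2$ for incident pairs and $|h_{ij}|\ge p+2$ for the others.

Let $B\subset\R^{d^*-1}$ be a box containing a unit neighborhood of every $(x_j,y_i)$. Add a common constant to all $F_i$ and $G_j$ so that they exceed $p$ on $B$. For a sufficiently small $\delta=2^{-\O(L)}$, the boxes
\[
R_i=\{(x,y)\in B:|y-y_i|\le\delta\},\qquad B_j=\{(x,y)\in B:\|x-x_j\|_\infty\le\delta\}
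\]
are disjoint within each family. Each $R_i\cap B_j$ is a cube of side $2\delta$ around $(x_j,y_i)$. We use the quantity
\[
\Gamma(f,g)=\|f-g\|_p^p-\|f\|_p^p-\|g\|_p^p,
\]
whose integrand vanishes wherever $fg=0$.

\paragraph*{Even $p$}
Here $d=d^*$, and we add a coordinate $z$. Let $f\ge0$ be positive exactly in the interiors of the parallelepipeds $\{(x,y)\in R_i,\ |z-F_i(x)|\le1\}$. Let $g\ge0$ be positive exactly in the interiors of $\{(x,y)\in B_j,\ |z-G_j(y)|\le1\}$. A red and a blue parallelepiped overlap exactly for an incident pair. So $\Gamma(f,g)=0$ if there is no incidence. Otherwise $\Gamma(f,g)\le-2^{-\O(L)}$, since it is a nonzero sum of nonpositive short rationals, one for each pair of simplices.

\paragraph*{Odd $p$}
Here $d=d^*-1$. For each integer $u$ with $|u|\le(p+1)/2$, let $f_u$ equal $F_i(x)+u$ on $R_i$. Let $g$ equal $G_j(y)$ on $B_j$. Let these functions fall to zero within $\ell_\infty$-distance $\delta^2$ of their boxes. Then
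\[
(2\delta)^{-d}\,\Gamma(f_u,g)=\sum_{i,j}\Bigl(|h_{ij}+u|^p-(F_i(x_j)+u)^p-G_j(y_i)^p\Bigr)
\]
up to an error of $2^{\O(L)}\delta$, whose first factor does not depend on $\delta$.

Take the central difference of order $p+1$ in $u$. It removes the polynomial terms. The derivative of order $p+1$ of $|t|^p$ is $2\,p!$ times the Dirac measure. What remains is therefore $2\,p!\sum_{i,j}\Psi(h_{ij})$, where $\Psi$ is the $(p+1)$-fold convolution of the indicator of $[-1/2,1/2]$. The function $\Psi$ is continuous, positive for $|t|<(p+1)/2$, and zero elsewhere. So the sum is zero if there is no incidence, and is at least a positive constant otherwise.

\paragraph*{The triangulations}
Let $M$ be a box containing the whole construction in its interior. Cut it into $n$ slabs, along the $y$-axis for $f$ and along the first $x$-axis for $g$, so that each slab has one bump in its interior. In each slab take a slightly smaller homothetic box that still contains the bump. Triangulate this box by the barycentric subdivision of the arrangement of the $\O(1)$ hyperplanes that define the bump. For odd $p$, these bound both the original box and its $\delta^2$-enlargement. Then triangulate the faces of the slab, and the frusta joining them to the inner box, by coning from their centroids in order of increasing dimension.

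Adjacent slabs agree on their common facet, so we get a triangulation of $M$ with $\O(n)$ simplices and short vertices. For even $p$, give the value $1$ to the vertices interior to a parallelepiped. For odd $p$, give the prescribed values to the vertices in $R_i$, respectively $B_j$. All other vertices get the value $0$. Linear interpolation yields the functions described above, and $\O(L)$ bits of the distances decide the instance. This proves Theorem~\ref{thm:hard}.

\section{Discussion}

Theorem~\ref{thm:hard} is a reduction and not an unconditional lower bound. It shows that, for $d^*\ge3$, the exponents of Theorem~\ref{thm:distance} cannot be lowered without beating the classical exponent for Hopcroft's problem on rational input.

For real input, the exponent of Theorem~\ref{thm:exact} reaches $3/2$ only if $\omega=2$. Finding a bivariate polynomial of the required degrees through $s$ points in $s^{3/2+o(1)}$ operations would close this gap. In Theorem~\ref{thm:cliques}, the bit length affects the size of the decomposition only through the number of scales in Lemmas~\ref{lem:measure} and~\ref{lem:mask}. Does that theorem hold for real flats in every dimension, and can the cliques be made disjoint?

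\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{L1} P.~K. Agarwal, B.~Aronov, O.~Devillers, C.~Knauer, and G.~Moroz. A subquadratic algorithm for computing the $L_1$-distance between two terrains. In \emph{Proc. 41st SoCG}, article~4, 2025.

\bibitem{AAEKS} P.~K. Agarwal, B.~Aronov, E.~Ezra, M.~J. Katz, and M.~Sharir. Intersection queries for flat semi-algebraic objects in three dimensions and related problems. arXiv:2203.10241.

\bibitem{AAEZ} P.~K. Agarwal, B.~Aronov, E.~Ezra, and J.~Zahl. An efficient algorithm for generalized polynomial partitioning and its applications. \emph{SIAM J. Comput.} 50, 2021. arXiv:1812.10269.

\bibitem{terrains} P.~K. Agarwal, B.~Aronov, M.~van Kreveld, M.~L\"offler, and R.~I. Silveira. Computing similarity between piecewise-linear functions. In \emph{Proc. 26th SoCG}, 2010.

\bibitem{AS} B.~Aronov and M.~Sharir. Almost tight bounds for eliminating depth cycles in three dimensions. \emph{Discrete Comput. Geom.} 59, 2018.

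\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.} 74, 2008.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{Bri} M.~Brion. Points entiers dans les poly\`edres convexes. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21, 1988.

\bibitem{CZ} T.~M. Chan and D.~W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. In \emph{Proc. SODA}, 2022.

\bibitem{Cha} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{Cla} K.~L. Clarkson. New applications of random sampling in computational geometry. \emph{Discrete Comput. Geom.} 2, 1987.

\bibitem{DWZ} R.~Duan, H.~Wu, and R.~Zhou. Faster matrix multiplication via asymmetric hashing. In \emph{Proc. FOCS}, 2023.

\bibitem{ES} E.~Ezra and M.~Sharir. Intersection searching amid tetrahedra in four dimensions. arXiv:2208.06703.

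\bibitem{FM} P.~E. Farrell and J.~R. Maddison. Conservative interpolation between volume meshes by local Galerkin projection. \emph{Comput. Methods Appl. Mech. Engrg.} 200, 2011.

\bibitem{FS} M.~J. Fischer and L.~J. Stockmeyer. Fast on-line integer multiplication. \emph{J. Comput. System Sci.} 9, 1974.

\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, 3rd edition, 2013.

\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73, 1987.

\bibitem{Guth} L.~Guth. Polynomial partitioning for a set of varieties. \emph{Math. Proc. Cambridge Philos. Soc.} 159, 2015.

\bibitem{HLTV} R.~Hardt, P.~Lambrechts, V.~Turchin, and I.~Voli\'c. Real homotopy theory of semi-algebraic sets. \emph{Algebr. Geom. Topol.} 11, 2011.

\bibitem{HL} J.~van der Hoeven and G.~Lecerf. Amortized bivariate multi-point evaluation. In \emph{Proc. ISSAC}, 2021.

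\bibitem{HL2} J.~van der Hoeven and G.~Lecerf. Faster multi-point evaluation over any field. \emph{Appl. Algebra Engrg. Comm. Comput.}, published online, 2025.

\bibitem{JNSV} C.-P. Jeannerod, V.~Neiger, \'E.~Schost, and G.~Villard. Computing minimal interpolation bases. \emph{J. Symbolic Comput.} 83, 2017.

\bibitem{Law} J.~Lawrence. Polytope volume computation. \emph{Math. Comp.} 57, 1991.

\bibitem{MA} G.~Moroz and B.~Aronov. Computing the distance between piecewise-linear bivariate functions. \emph{ACM Trans. Algorithms} 12(1), article~3, 2016. arXiv:1107.2312.

\bibitem{OAI} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\end{thebibliography}
\end{document}
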